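# Cutpoints and occupation numbers of transient Markov chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** James, Lyons and Peres constructed a transient Markov chain with finitely many cutpoints. Their example shows that cutpoints cannot always be used to prove that the occupation numbers generate the exchangeable σ-field. We show that this conclusion can itself fail: there is a transient simple random walk with finitely many cutpoints and with a uniformly distributed exchangeable random variable that is independent of all occupation numbers. We also characterize the birth-and-death chains with finitely many cutpoints and prove a conjecture of Csáki, Földes and Révész. Finally, we prove that the occupation numbers do generate the exchangeable σ-field of every transient random walk on a countable group.

## 1. Introduction

Let $(S_n)$ be a Markov chain on a countable set, started at a fixed state $o$. Assume that it is transient, so that the occupation numbers $V(x)=\#\{n:S_n=x\}$ are a.s. finite. The state $S_n$ is a *cutpoint* if $\{S_0,\dots,S_n\}$ and $\{S_{n+1},S_{n+2},\dots\}$ are disjoint. The *exchangeable σ-field* $\mathcal E$ consists of the events invariant under finite permutations of the trajectory. Kaimanovich [K] asked when

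$$\mathcal E=\sigma(V)\quad\text{up to null sets.}\tag{K}$$

For a birth-and-death chain on $\{1,2,\dots\}$ started at $1$, let $r_k>0$ be the resistance of the edge $\{k,k+1\}$. Thus the chain steps up from $k\ge2$ with probability $r_{k-1}/(r_{k-1}+r_k)$, and transience means $\sum r_k<\infty$. Put
$$t_k=\sum_{j\ge k}r_j,\qquad p_k=r_k/t_k,\qquad N_k=\#\{\text{steps from }k+1\text{ to }k\}.$$

### Previous results

**Cutpoints.** James, Lyons and Peres [JLP] proved that there are a.s. finitely many cutpoints when $r_k\asymp k^{-1}(\log k)^{-\beta}$ with $\beta>1$. Benjamini, Gurel-Gurevich and Schramm [BGS] obtained the same behaviour on a graph of bounded degree.

Csáki, Földes and Révész [CFR] treated nonincreasing $r_k$. They proved that there are finitely many cutpoints if $\sum p_k/\log k<\infty$. They also proved that infinitely many sites are visited exactly once if this series diverges and, in addition, $p_k\ge c/(k\log k)$. They expected the additional hypothesis to be unnecessary. Their Conjecture 1.1 states that, for nonincreasing $r_k$, there are finitely many cutpoints if and only if finitely many sites are visited exactly once.

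Extensions under drift assumptions appear in [LMW, W]. Halberstam and Hutchcroft [HH1] gave a sufficient condition for a general chain to have infinitely many cutpoints, in terms of the decay of the Green function along the trajectory.

**Property (K).** James and Peres [JP] proved (K) for chains with infinitely many *strong* cutpoints, meaning times $n$ such that no transition from $S_i$ to $S_j$ is possible for $i<n<j$. Property (K) also holds for nearest-neighbour walks on trees [JLP], and in particular for the example of [JLP]. For random walks on groups, the best result follows from the description of Poisson boundaries of wreath products by Frisch and Silva [FS], which extends [JP, LP] and requires the step distribution to have finite entropy.

Halberstam and Hutchcroft [HH2] proved the Diaconis–Freedman conjecture, which is the analogue of (K) for transition counts, for all transient chains. To my knowledge, no chain violating (K) was known.

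### New results

**Theorem 1.** *There is a connected, locally finite simple graph on which simple random walk is transient, has a.s. finitely many cutpoints, and admits an $\mathcal E$-measurable random variable that is uniform on $[0,1]$ and independent of $V$. In particular, (K) fails.*

A variant of the construction (Proposition 6) violates (K) while having infinitely many cutpoints. So the word "strong" cannot be removed from the theorem of James and Peres. The graph in Theorem 1 has unbounded degrees, and I do not know whether (K) can fail for simple random walk on a graph of bounded degree.

The next theorem gives an exact criterion for birth-and-death chains, with no regularity assumption. For $j\le k$, set
$$\kappa(j,k)=\kappa(k,j)=\frac{t_j}{r_j+\dots+r_k}.$$
For a finite set $B$, let
$$\operatorname{Cap}(B)=\max_{w\ge0,\ w\ne0}\frac{\big(\sum_{k\in B}w_k\big)^2}{\sum_{j,k\in B}w_jw_k\kappa(j,k)},\qquad \operatorname{Cap}(\emptyset)=0.$$
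We call the denominator the *energy* of $w$. Let $B_m=\{k:2^{-m-1}<t_k/t_1\le2^{-m}\}$.

**Theorem 2.** *Consider any transient birth-and-death chain.*

*(a) The number of cutpoints is a.s. finite if $\sum_m\operatorname{Cap}(B_m)<\infty$, and a.s. infinite otherwise.*

*(b) It is a.s. infinite if $\sum_k p_k/\log(e/p_k)=\infty$, and in particular if $\sum_{k\ge2}p_k/\log k=\infty$.*

*(c) Suppose that $r_k$ is nonincreasing. If $\sum_{k\ge2}p_k/\log k=\infty$, then a.s. infinitely many sites are visited exactly once. Otherwise, for every $\alpha<1$, a.s. $N_k\ge k^\alpha$ for all large $k$.*

Part (c) removes the additional hypothesis of [CFR] and proves their conjecture. It also strengthens their conclusion "$N_k\ge1$ eventually" to "$N_k\ge k^{1-o(1)}$". We use this stronger form to prove Theorem 1.

**Theorem 3.** *Property (K) holds for every transient chain whose transition kernel is invariant under a transitive group of permutations of the states. In particular, it holds for every transient random walk on a countable group, with no moment or entropy assumption.*

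Throughout, distances between probability laws are in total variation.

## 2. Proof of Theorem 2

The site $k$ is a cutpoint exactly on the event $C_k=\{N_k=0\}$, and $\mathbf P(C_k)=p_k$. For $j\le k$ we have, with $0^0=1$,
$$\mathbf P(C_j\mid N_k,N_{k+1},\dots)=\frac{r_j}{r_j+\dots+r_k}\Big(1-\frac{r_k}{r_j+\dots+r_k}\Big)^{N_k}.\tag{1}$$
Indeed, the steps from sites $\le k$ form one passage from $1$ to $k+1$ and $N_k$ passages from $k$ to $k+1$. We may sample an infinite supply of independent passages, independently of the steps from sites $>k$. The latter steps determine $N_k,N_{k+1},\dots$. The event $C_j$ says that the first passage avoids $j$ after reaching $j+1$, and that the other passages avoid $j$. Gambler's ruin gives (1). In particular,
$$\mathbf P(C_j\cap C_k)=p_jp_k\kappa(j,k).$$

**(a)** We follow the Martin capacity method of [BPP]. Let $\nu_k$ be the probability that $k$ is the largest cutpoint in $B_m$. By (1), for $j\in B_m$,
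$$\sum_{k\in B_m,\ k\ge j}\nu_k\kappa(j,k)=1.$$
So the energy of $\nu$ is at most $2\sum\nu_k$. It follows that $B_m$ contains a cutpoint with probability at most $2\operatorname{Cap}(B_m)$. Borel–Cantelli gives the first assertion.

For the second, scale a maximizer $w$ on each $B_m$ so that its mass and its energy both equal $\operatorname{Cap}(B_m)$. This number is at most $1$, since $\kappa\ge1$. Put $Z_m=\sum_{k\in B_m}w_k\mathbf 1_{C_k}/p_k$. Then $\mathbf EZ_m=\mathbf EZ_m^2=\operatorname{Cap}(B_m)$.

If $j\in B_m$ and $k\in B_{m'}$ with $m'\ge m+2$, then
$$\kappa(j,k)\le \frac{t_j}{t_j-t_k}\le1+2^{m-m'+2}.\tag{2}$$
Hence $\operatorname{Cov}(Z_m,Z_{m'})\le2^{m-m'+2}\operatorname{Cap}(B_m)$. Using Cauchy–Schwarz for adjacent blocks, we obtain
$$\operatorname{Var}\sum_{m\le n}Z_m\le C\,\mathbf E\sum_{m\le n}Z_m .$$
If the capacities are not summable, Chebyshev's inequality gives $\sum_m Z_m=\infty$ a.s.

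**(b)** For $j,k\in B_m$ we have $t_j\le2t_k$. Summing separately over $k=j$, $k>j$ and $k<j$, and using $x/(s+x)\le\log((s+x)/s)$, gives
$$\sum_{k\in B_m}p_k\kappa(j,k)\le1+2\log(1/p_j)+\log(2/p_j)\le3\log(e/p_j).$$
Take $w_k=p_k/\log(e/p_k)$. Its energy on $B_m$ is at most
$$2\sum_{j\in B_m}w_j\sum_{k\in B_m,\ p_k\le p_j}w_k\kappa(j,k)\le6\sum_{j\in B_m}w_j.$$
So $\operatorname{Cap}(B_m)\ge\frac16\sum_{k\in B_m}w_k$, and (a) applies.

For the last assertion of (b), note that the terms with $p_k<k^{-2}$ are summable, while the others satisfy $\log(e/p_k)\le1+2\log k$.

**(c)** Suppose first that the series diverges. Then $\sum\operatorname{Cap}(B_m)=\infty$ by the proof of (b). Let $C'_k=\{V(k)=1\}$, and let $\theta_k\ge1/2$ be the probability of stepping up from $k$. Then $\mathbf P(C_k')=\theta_kp_k$. For $j<k$, gambler's ruin gives
$$\frac{\mathbf P(C'_j\cap C'_k)}{\mathbf P(C'_j)\mathbf P(C'_k)}=\frac{t_j}{t_j-t_k}\le2\kappa(j,k),$$
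where the inequality uses $r_k\le r_{k-1}$. Also $1/\mathbf P(C'_k)\le2\kappa(k,k)$. In view of (2), the second moment argument of (a) applies with $\mathbf 1_{C'_k}/\mathbf P(C'_k)$ in place of $\mathbf 1_{C_k}/p_k$. So infinitely many $C'_k$ occur a.s.

Now suppose that the series converges, and fix $\alpha\in(0,1)$. We refine the argument of [JLP]. Let $A_m$ be the event that $N_k\le2^{\alpha(m+1)}$ for some $k\in(2^m,2^{m+1}]$. Condition on the largest such $k$ and on $N_k$. For $2^{\alpha(m+1)}\le i\le2^{m-1}$, formula (1) and monotonicity show that $k-i$ is a cutpoint with conditional probability at least
$$\frac1{i+1}\Big(1-\frac1{i+1}\Big)^i\ge\frac1{e(i+1)}.$$
Summing over $i$ gives, for some $c>0$ and all large $m$,
$$cm\,\mathbf P(A_m)\le\sum_{2^{m-1}<j\le2^{m+1}}p_j.$$
Thus $\sum\mathbf P(A_m)<\infty$, and Borel–Cantelli finishes the proof. ∎

## 3. Finite graphs that reveal only parities

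We now build finite graphs whose occupation numbers reveal almost nothing about where a walk entered and left, apart from certain parities. Hiding information in parities is reminiscent of Kaijser's example in filtering theory [Kj].

A *room* with parameters $q,\lambda,\ell,s$ has $q$ distinguished vertices, called *hubs*. Each pair of hubs is joined by $\lambda\ell$ internally disjoint paths of length $\ell\ge3$, called *rungs*. At each hub we attach $s$ triangles, which are otherwise disjoint from the rest of the graph. All edges have conductance $1$. Each hub is also joined to the outside with total conductance $b>0$.

A *sojourn* is the walk started at a hub, its *entry*, and run until it leaves the room from some hub, its *exit*. Between successive visits to hubs, a sojourn either crosses a rung or makes a *returning excursion* to the same hub.

An *itinerary* is a list of hubs $\iota=(v_1,w_1,\dots,v_m,w_m)$. Let $\mathbf P_\iota$ be the law of $m$ independent sojourns, where the $i$th has entry $v_i$ and is conditioned to have exit $w_i$. Let $\iota(v)$ be the number of occurrences of $v$ in $\iota$.

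Call a family of sojourns *good* if the following three conditions hold:

- each sojourn visits every hub;
- no rung is crossed more than once in total;
- no rung has all its interior vertices visited by returning excursions.

**Lemma 4.** *Given $q\ge1$, $b>0$ and $\varepsilon\in(0,1)$, one can choose $\lambda,\ell,s$ so that the following hold.*

*(i) For each entry, the law of the exit is within $\varepsilon$ of uniform.*

*(ii) For each itinerary with $m\le1/\varepsilon$, we have $\mathbf P_\iota(\text{good})\ge1-\varepsilon$.*

*(iii) Suppose that $\iota,\iota'$ have the same $m\le1/\varepsilon$, and that $\iota(v)\equiv\iota'(v)\pmod2$ for every hub $v$. Then the laws of the total occupation field of the room under $\mathbf P_\iota$ and $\mathbf P_{\iota'}$ are within $\varepsilon$.*

*Proof.* Only finitely many itineraries are involved. We choose $\lambda$ large first, and then $\ell$ and $s$ large.

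**Step 1: a continuous-time description.** Let the walk spend time only at hubs. At a hub, it takes each incident edge of the room at rate $1$ and exits at rate $b$. Excursions and crossings are instantaneous. Crossings to each other hub then occur at rate $\lambda\ell\cdot\ell^{-1}=\lambda$. Add fictitious jumps from each hub to itself at rate $\lambda$.

A sojourn now gives a word $x_0x_1\dots x_J$ of hubs. Here $x_0$ is the entry, the other letters are independent and uniform, and $J\ge0$ is an independent geometric variable with mean $q\lambda/b$. The holding times are independent exponentials of rate $q\lambda+b$. None of this depends on $\ell$ or $s$.

As $\lambda\to\infty$, we have $J\to\infty$ in probability, also when the last letter is conditioned on. This gives (i), and the first condition for goodness with probability tending to one.

Let $L_v$ be the total time spent at $v$. Given the words and the holding times, the crossings use independent uniform rungs between the appropriate hubs. Independently, the returning excursions at $v$ form a Poisson process with intensity $L_v$ times a fixed excursion measure.

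**Step 2: the rungs.** Fix $\lambda$, condition on the words and holding times, and let $\ell\to\infty$. The probability that two crossings use the same rung tends to zero.

The number of returning excursions from $v$ into a given rung with depth exactly $i\le\ell-1$ is Poisson with mean $L_v/(i(i+1))$. Suppose that returning excursions cover the interior of that rung. Then one of them has depth $i\ge(\ell-1)/2$. Moreover, either $i=\ell-1$, or an excursion from the other end has depth at least $\ell-1-i$. This has probability $O(\ell^{-2}\log\ell)$. There are $O(\ell)$ rungs, so bounded convergence gives (ii).

**Step 3: coupling the words.** For a family of words, let $a_v$ count the letters $v$. For $v\ne w$, let $n_{vw}=n_{wv}$ count the adjacent pairs $vw$ and $wv$. Put $\Phi=(a,n)$. We claim that, for $\iota,\iota'$ as in (iii), the distance between the two laws of $\Phi$ tends to zero as $\lambda\to\infty$.

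Given $J\ge1$, the law of the length and the interior letters of a word does not depend on its end letters. So, up to a vanishing error, we can use the same lengths, all with $J\ge3$, and the same interior letters for both itineraries. Condition on the lengths and on the letters $x_1,x_{J-1}$ of each word. The difference between the two values of $\Phi$ is then a fixed vector, from a finite set that does not depend on $\lambda$. Since $\sum_wn_{vw}\equiv\iota(v)\pmod 2$, this vector lies in the lattice
$$\Lambda=\Big\{(a,n):\ \sum_va_v=0,\ \ \sum_wn_{vw}\text{ is even for every }v\Big\}.$$

The lattice $\Lambda$ is generated by the differences $\Phi(\omega)-\Phi(\omega')$ for the pairs of words
$$(\omega,\omega')=(uuuv,\ uuvv),\qquad(uvvu,\ uuuu),\qquad(uvwu,\ uuuu),$$
where different letters denote different hubs. Indeed, pairs of the first type generate all $(a,0)\in\Lambda$. The other two types give doubled edges and triangles in the coordinate $n$, and triangles span the cycle space of a complete graph mod $2$.

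It therefore suffices to show that the conditional law of $\Phi$ is asymptotically invariant under translation by each generator. Cut the unconditioned letters of the first word into blocks of four. Condition further on which blocks belong to $\{\omega,\omega'\}$, and on all letters outside these blocks. The number $k$ of such blocks tends to infinity in probability. As $\omega$ and $\omega'$ have the same end letters,
$$\Phi=\text{const}+\operatorname{Bin}(k,\tfrac12)\,\big(\Phi(\omega)-\Phi(\omega')\big).$$
Shifting the binomial by one changes its law by $O(k^{-1/2})$. This proves the claim.

**Step 4: coupling the occupation fields.** Fix a large $\lambda$. Couple the two families so that, with high probability, they have the same $\Phi$ and all $a_v>0$.

Given the words, the $L_v$ are independent gamma variables with shapes $a_v$, so we can make them equal too. By path reversal, the occupation field left by a crossing inside a rung has the same law in both directions. We can therefore couple the crossings and the returning excursions into rungs so that all occupation numbers inside rungs agree. The numbers of returning excursions from each hub into rungs then also agree.

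The occupation number of a hub $v$ equals
$$\tfrac12\Big(\iota(v)+\sum_wn_{vw}\Big)+\#\{\text{returning excursions at }v\}.$$
It remains to absorb the integer $(\iota(v)-\iota'(v))/2$ into the number of excursions into triangles at $v$, without changing the occupation numbers of the other vertices of those triangles.

Given $L_v>0$, the triangles at $v$ receive i.i.d. collections of excursions. For a triangle $vyy'$, each of the following outcomes has positive probability, depending only on $L_v$:

- exactly one excursion, $vyy'v$;
- exactly two excursions, $vyv$ and $vy'v$.

Both outcomes visit $y$ and $y'$ once each. Condition on which triangles have one of these two outcomes, and on the excursions into all other triangles. The occupation numbers of the non-hub vertices are now fixed. The number of excursions is a constant plus a nondegenerate binomial, whose number of trials tends to infinity in probability as $s\to\infty$. So any fixed shift can be absorbed with probability tending to one. The law of $(L_v)$ does not depend on $\ell$ or $s$, and bounded convergence gives (iii). ∎

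## 4. Proof of Theorem 1

### 4.1 The graph

Let $c_k$ be the least power of $2$ with $c_k\ge k\log^2(k+2)$, and put $c_0=0$. Let $q_k$ be the largest power of $2$ with $q_k\le k^{1/8}$. Then $q_1=1$, $q_{k+1}/q_k\in\{1,2\}$, and $q_{k+1}$ divides $c_k$.

Let $T$ be the tree with root $o$ at level $1$ in which each vertex of level $k$ has $q_{k+1}/q_k$ children. Replace each edge between levels $k$ and $k+1$ by $c_k/q_{k+1}$ paths of length two. Call their midpoints *doors*, and let $D_k$ be the set of these $c_k$ doors.

Make the $q_k$ vertices of level $k$ the hubs of a room $R_k$. We take this room from Lemma 4, with $b=(c_{k-1}+c_k)/q_k$ and with a tolerance $\varepsilon_k$ chosen below. The resulting graph is connected, simple and locally finite. Start simple random walk at $o$.

Let $\Gamma$ be the alternating sequence of rooms $R_k$ and door sets $D_k$ visited by the walk. Whatever has happened before, a sojourn in $R_k$ is followed by $D_k$ with probability $c_k/(c_{k-1}+c_k)$, and otherwise by $D_{k-1}$. A visit to a door is, with probability $1/2$ each, a *pass* to the other room or a *bounce* back.

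So the law of $\Gamma$ does not depend on the choice of rooms. With consecutive repetitions deleted, the room indices form the birth-and-death chain with $r_k=1/c_k$. Hence the walk is transient, and the number $m_k$ of sojourns in $R_k$ has finite mean. We set
$$\varepsilon_k=2^{-k}/\mathbf Em_k,\qquad\text{so that}\qquad \mathbf P(m_k>1/\varepsilon_k)\le2^{-k}.$$

The walk can be sampled in three stages.

1. Sample $\Gamma$.
2. For each sojourn in turn, sample its exit given its entry. Then choose a uniform neighbour of the exit in the door set prescribed by $\Gamma$. This door and $\Gamma$ determine the next entry.
3. Independently for each room, sample its sojourns from $\mathbf P_{\iota_k}$, where $\iota_k$ is its itinerary.

By Lemma 4(ii),
$$\mathbf P(\text{the sojourns in }R_k\text{ are not good})\le2^{1-k}.\tag{3}$$

The resistances $1/c_k$ are nonincreasing, and $p_k\asymp1/(k\log k)$. By Theorem 2(c), a.s. $N_k\ge\sqrt k$ for all large $k$. Apply Hoeffding's inequality and Borel–Cantelli to the first $\lceil\sqrt k\rceil$ fair coins that decide between passes and bounces at $D_k$. We obtain that a.s.,
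$$\text{for all large }k,\text{ there are at least }\sqrt k/4\text{ passes and }\sqrt k/4\text{ bounces at }D_k.\tag{4}$$

### 4.2 There are finitely many cutpoints

Almost surely, there is $k_0$ such that, for every $k\ge k_0$, we have $N_k\ge1$ and the sojourns in $R_k$ are good. Let $n$ be any time after the first entry to $R_{k_0}$, and let $R_k$ be the highest room entered by time $n$.

Since $N_k\ge1$, the walk makes a complete sojourn in $R_k$ after first entering $R_{k+1}$, and hence after time $n$. This sojourn visits every hub of $R_k$, including one already visited by time $n$. So the past and the future at time $n$ intersect.

### 4.3 Exchangeable parities

For an edge $e$ of $T$, let $\eta_e\in\{0,1\}$ be the parity of the total number of passes through the doors on $e$. Let $T_e$ be the set of hubs that $e$ separates from $o$ in $T$. Let $X_e(n)$ be the number of rungs that have exactly one end in $T_e$ and whose interior is contained in $\{S_0,\dots,S_n\}$. Define
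$$\zeta_e=\limsup_{n\to\infty,\ S_n\text{ a hub}}\Big[\big(X_e(n)+\mathbf 1\{S_n\in T_e\}\big)\bmod2\Big],$$
with $\zeta_e=0$ if hubs are visited only finitely often.

A finite permutation of the trajectory changes neither $S_n$ nor $\{S_0,\dots,S_n\}$ for large $n$. So $\zeta_e$ is $\mathcal E$-measurable.

Suppose that $e$ joins levels $K$ and $K+1$, and that the sojourns in each room $R_k$ with $k>K$ are good. Whenever $S_n$ is a hub, $X_e(n)$ then equals the number of rung crossings made so far between $T_e$ and its complement. The only other way to move between these two sets of hubs is a pass on $e$. Hence $\zeta_e=\eta_e$. By (3),
$$\mathbf P\big(\zeta_e=\eta_e\text{ for all }e\text{ between levels }K\text{ and }K+1\big)\ge1-2^{1-K}.\tag{5}$$

### 4.4 The occupation numbers do not determine the parities

Let $K$ be a level with $q_{K+1}=2q_K$. For each vertex $u$ of level $K$, choose two rays of $T$ starting at $u$, one through each child. For $k\ge K$, let $e_k(u)$ and $e'_k(u)$ be their edges between levels $k$ and $k+1$. Put
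$$\eta^K=(\eta_{e_K(u)})_u\in\mathbb F_2^{q_K}.$$

**Lemma 5.** *There are numbers $\delta_K$, tending to zero along these levels, such that for every $h\in\mathbb F_2^{q_K}$ the laws of $(V,\eta^K)$ and $(V,\eta^K+h)$ are within $\delta_K$.*

*Proof.* Modify stage 2 by making the exits exactly uniform in every room $R_k$ with $k\ge K$. This changes the law of the walk by at most $\sum_{k\ge K}\varepsilon_k\mathbf Em_k=2^{1-K}$. In the modified model, given $\Gamma$, the doors used at the visits to the sets $D_k$, $k\ge K$, are independent and uniform in their sets. They are also independent of the doors used at lower levels.

For each $k\ge K$, pair the $i$th pass at $D_k$ with the $i$th bounce at $D_k$, as long as both exist. For each $u$ with $h_u=1$, look for the first pair in which one door lies on $e_k(u)$ and the other on $e'_k(u)$. If there is such a pair, interchange its two doors.

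Different $u$ affect different pairs, and an interchange does not alter which pair is first. So at each level this operation is an involution of the finite set of door assignments. It therefore preserves the modified law of stages 1 and 2. It also preserves the occupation number of every door.

The probability that some required pair does not exist is at most
$$\mathbf P\big(\text{the bound in (4) fails for some }k\ge K\big)+\sum_{k\ge K}q_k\big(1-2q_{k+1}^{-2}\big)^{\sqrt k/4}.$$
This tends to zero, because $q_{k+1}^2\le(k+1)^{1/4}$.

Suppose that all required pairs exist. Then $\eta_e$ is flipped exactly on the two rays from each $u$ with $h_u=1$. In particular, $\eta^K$ becomes $\eta^K+h$. For a hub $v$ of $R_k$,
$$\iota_k(v)\equiv\mathbf 1\{v=o\}+\sum_{e\ni v}\eta_e\pmod2,$$
since a bounce contributes an exit and an entry at the same hub. Each hub meets either zero or two flipped edges, so all these parities are unchanged. The numbers $m_k$, and the itineraries $\iota_k$ for $k<K$, are unchanged as well.

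By Lemma 4(iii), we can couple stage 3 for the original and the transformed door sequences so that all occupation numbers agree, except with probability at most
$$\sum_{k\ge K}\big(\varepsilon_k+\mathbf P(m_k>1/\varepsilon_k)\big)\le2^{2-K}.$$
Adding the errors proves the lemma. ∎

For any measurable $f$, Lemma 5 gives $\mathbf P(\eta^K=f(V))\le\mathbf P(\eta^K+h=f(V))+\delta_K$. Averaging over $h$ yields
$$\mathbf P(\eta^K=f(V))\le2^{-q_K}+\delta_K.$$
Encode $(\zeta_e)_e$ as a number $Z\in[0,1]$ by a Borel injection. Using (5) and letting $K\to\infty$, we find that $\mathbf P(Z=f(V))=0$ for every measurable $f$.

Let $F(V,\cdot)$ be the conditional distribution function of $Z$ given $V$. Any atom of this distribution is a conditional quantile of some rational order, and each such quantile is a measurable function of $V$. Hence $F(V,\cdot)$ is a.s. continuous. So $F(V,Z)$ is uniform on $[0,1]$ and independent of $V$. It is $\mathcal E$-measurable because $V$ and $Z$ are. This proves Theorem 1. ∎

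### 4.5 A variant

**Proposition 6.** *There is a transient reversible chain that has infinitely many cutpoints a.s. and violates (K).*

*Proof.* Take $q_1=1$ and $q_k=2$ for $k\ge2$, so that $T$ consists of two rays from $o$. Use no doors, and give each of the two edges between levels $k$ and $k+1$ conductance $2^k$. Insert rooms from Lemma 4 with tolerances $\varepsilon_k=\delta2^{-k}/\mathbf Em_k$, where $\delta>0$ is small.

The room indices form a birth-and-death chain with $p_k=1/2$. By Theorem 2(b), it has infinitely many cutpoints, and each gives a cutpoint of the walk.

Let $\eta_e$ be the parity of the number of traversals of $e$. As in Section 4.3, it agrees with an $\mathcal E$-measurable variable $\zeta_e$, except with probability $O(\delta)$.

At a cost $O(\delta)$, make all exits uniform. Given the sequence of rooms, each step between rooms then uses an independent uniform choice of the two edges between those levels. For every $k$, change this choice at the first step from $R_k$ to $R_{k+1}$. This preserves the law and flips every $\eta_e$. Every vertex of $T$ has degree two, so the parities of all itineraries are preserved.

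By Lemma 4(iii), the laws of $(V,\zeta_e)$ and $(V,1-\zeta_e)$ are within $O(\delta)$. For small $\delta$, it follows that $\zeta_e$ is not a function of $V$. ∎

## 5. Proof of Theorem 3

We cut the trajectory along the boundary of a finite set. Given $V$, the information shared by the inside and the outside will be much smaller than the time spent inside. On the other hand, if (K) fails for a transitive chain, almost every step inside contributes a fixed amount of shared information. This is in the spirit of the entropy method used in [LP, FS], but all entropies below are finite for every transition kernel $p$.

Write $H$ for entropy and $I$ for mutual information. For a finite set $W\ni o$, let $M=\sum_{x\in W}V(x)$, and let $J$ be the number of steps from $W$ to its complement. The next two lemmas hold for every transient chain.

**Lemma 7.** *For each $\delta>0$ there is a finite $W\ni o$ with $\mathbf EJ\le\delta\,\mathbf EM$.*

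*Proof.* Discard the states that cannot be reached. Let $g(x)=\mathbf EV(x)$. For a finite set $F\ni o$, let $g_F(x)$ be the expected number of visits to $x$ before leaving $F$. Put
$$\chi=g_F/g,\qquad \mu(x,y)=g(x)p(x,y),\qquad Z=\sum_x g(x)\chi(x)^2.$$
As $F$ increases to the whole space, $\chi\uparrow1$, and so $Z\to\infty$.

We have $\sum_y\mu(x,y)=g(x)$ and $\sum_x\mu(x,y)=g(y)-\mathbf 1\{y=o\}$. For $y\in F$, we also have $\sum_x\mu(x,y)\chi(x)=g_F(y)-\mathbf 1\{y=o\}$. Therefore
$$\sum_{x,y}\mu(x,y)(\chi(x)-\chi(y))^2=Z+\big(Z-\chi(o)^2\big)-2\big(Z-\chi(o)\big)\le1.$$
By Cauchy–Schwarz, $\sum\mu(x,y)\,|\chi(x)^2-\chi(y)^2|\le2\sqrt Z$.

Take $W=\{\chi^2>u\}\cup\{o\}$ and integrate over $u\in(0,1)$. The integral of $\mathbf EJ$ is at most $2\sqrt Z+g(o)$, while that of $\mathbf EM$ is at least $Z$. So some $u$ works when $F$ is large. ∎

For $x\in W$, let $A_x$ list, in order, the states that follow the visits to $x$, with each state outside $W$ replaced by a symbol $*$. Let $B_x$ list the excursions corresponding to these stars, each run from $x$ until it returns to $W$. Exactly one excursion in total is infinite. Write $A=(A_x)_{x\in W}$ and $B=(B_x)_{x\in W}$. We have $H(A)<\infty$, since $A$ can be written as a word of finite mean length in a finite alphabet.

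**Lemma 8.** *If $\delta\in(0,1)$ and $\mathbf EJ\le\delta\,\mathbf EM$, then*
$$I(A;B\mid V)\le\psi(\delta)\,\mathbf EM,\qquad\text{where }\ \psi(\delta)=2\delta\log(2/\delta)-2\log(1-\delta).$$

*Proof.* For $x\in W$, let $d^+(x)$ count the steps from $x$ to $W^c$, and let $d^-(x)$ count the steps from $W^c$ to $x$. Put $\tau=(V|_W,d^+,d^-)$. Then $\tau$ is a function of $A$, while $d^\pm$ and $V|_{W^c}$ are functions of $B$. Hence
$$I(A;B\mid V)\le H(d^+,d^-\mid V)+I(A;B\mid\tau).\tag{6}$$

The weights $\delta^{\sum_x d(x)}(1-\delta)^M$, over integer vectors $0\le d\le V|_W$, sum to at most one. Both $d^+$ and $d^-$ have total at most $J$. Gibbs' inequality therefore gives
$$H(d^+,d^-\mid V)\le2\log(1/\delta)\,\mathbf EJ-2\log(1-\delta)\,\mathbf EM.\tag{7}$$

Now fix a value of $\tau$, which fixes $J$. Let $W_+$ be the set of visited states of $W$. Consider values $a$ of $A$ and $b$ of $B$, each separately consistent with $\tau$. Replace the stars in $a$ by the endpoints of the corresponding excursions in $b$, using $\infty$ for the infinite one. We get a directed multigraph on $W_+\cup\{\infty\}$, with an ordering of the edges out of each vertex. In-degrees equal out-degrees, except for one extra edge out of $o$ and one edge into $\infty$.

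We use the classical BEST correspondence for Eulerian paths, as do [JLP, HH2]. It says that following the edges in the given orders, starting from $o$, uses all the edges if and only if the last edges out of the vertices contain no directed cycle. Let $\Delta(a,b)$ be the indicator of this condition. The weight of a trajectory is the product of the weights of its steps within $W$ and of its excursions. So the conditional law of $(A,B)$ has the form
$$w(a)\,\nu(db)\,\Delta(a,b)$$
for a function $w$ and a measure $\nu$.

Next we show that $\Delta$ has small rank. Similar uses of determinants occur in algorithms for connectivity problems [BCKN]. Define three $0$–$1$ matrices indexed by $W_+$:

- $Q_a(x,y)=1$ if the last entry of $a_x$ is $y$;
- $E_a$ is diagonal, with $E_a(x,x)=1$ if the last entry of $a_x$ is $*$;
- $\beta_b(x,y)=1$ if $b_x$ is nonempty and its last excursion ends at $y$.

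Then $Q_a+E_a\beta_b$ is the adjacency matrix of the last edges. It is nilpotent if they contain no cycle, and it has eigenvalue $1$ otherwise. Thus
$$\Delta(a,b)=\det(\mathrm{Id}-Q_a-E_a\beta_b).$$

By the Laplace expansion, this is a linear combination of the minors of $\beta_b$, including the empty minor, with coefficients depending only on $a$. A nonzero minor has its rows in the support of $d^+$ and its columns in the support of $d^-$. So at most $4^J$ minors occur. Consequently, given $\tau$, the variable $A$ depends on $B$ only through $\beta_B$, and the joint probability matrix $\pi$ of $(A,\beta_B)$ has rank at most $4^J$.

For any finite joint probability matrix $\pi$ with marginals $\pi_1,\pi_2$, Jensen's inequality bounds the mutual information by
$$\log\sum_{i,j}\frac{\pi(i,j)^2}{\pi_1(i)\pi_2(j)}\le\log\operatorname{rank}\pi.$$
The last inequality holds because the matrix $\pi(i,j)/\sqrt{\pi_1(i)\pi_2(j)}$ has operator norm at most one, by Cauchy–Schwarz. Hence $I(A;B\mid\tau)\le(\log4)\,\mathbf EJ$. Together with (6) and (7), this proves the lemma. ∎

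*Proof of Theorem 3.* Fix $\delta\in(0,1)$ and take $W$ from Lemma 7. Let $\mathcal F_n=\sigma(V,S_0,\dots,S_n)$. Put $Y_n=S_{n+1}$ if both $S_n$ and $S_{n+1}$ lie in $W$, and $Y_n=*$ otherwise.

Given $S_0,\dots,S_n$, the variable $Y_n$ is a function of $A$, and $S_{n+1}$ is a function of $(Y_n,B)$. By the chain rule and the first of these facts,
$$I(A;B\mid\mathcal F_n)=I(Y_n;B\mid\mathcal F_n)+I(A;B\mid\mathcal F_n,Y_n).$$
By the second fact, $H(A\mid\mathcal F_n,Y_n,B)=H(A\mid\mathcal F_{n+1},B)$. Also $H(A\mid\mathcal F_n,Y_n)\ge H(A\mid\mathcal F_{n+1})$. So the last term of the display is at least $I(A;B\mid\mathcal F_{n+1})$. Telescoping and applying Lemma 8, we get
$$\sum_{n\ge0}I(Y_n;B\mid\mathcal F_n)\le\psi(\delta)\,\mathbf EM.\tag{8}$$

Fix $y$ with $p(o,y)>0$, and put $h=I(\mathbf 1\{S_1=y\};\mathcal E\mid V)$. For each state $x$, choose a symmetry $\gamma_x$ of the kernel with $\gamma_xo=x$.

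Condition on a value of $(S_0,\dots,S_n)$ for which $x=S_n$ and $\gamma_xy$ both lie in $W$. Then $S'_j=\gamma_x^{-1}S_{n+j}$ is a copy of the original chain, and three things hold.

- The occupation field of $S'$ and the field $V$ determine each other.
- $\mathbf 1\{S'_1=y\}$ is a function of $Y_n$.
- Every exchangeable event of $S'$ is determined by $(V,B)$. Indeed, $B$ gives the path after the last visit to $W$. Subtracting its occupation numbers from $V$ gives the finite multiset of earlier states. So $(V,B)$ determines $S'$ up to a finite permutation.

Under this conditioning, the mutual information of $Y_n$ and $B$ given $V$ is therefore at least $h$. Thus
$$I(Y_n;B\mid\mathcal F_n)\ge h\,\mathbf P(S_n\in W,\ \gamma_{S_n}y\in W).$$
Moreover,
$$p(o,y)\sum_n\mathbf P(S_n\in W,\ \gamma_{S_n}y\notin W)\le\mathbf EJ\le\delta\,\mathbf EM.$$
Combining these bounds with (8) gives $h\,(1-\delta/p(o,y))\le\psi(\delta)$. Letting $\delta\to0$ shows that $h=0$. Since $y$ was arbitrary, $S_1$ is conditionally independent of $\mathcal E$ given $V$.

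Finally, let $C\in\mathcal E$. Given $S_0,\dots,S_n$, the event $C$ is an exchangeable event of the shifted chain $S'$. The conditional independence just proved, applied to $S'$, gives
$$\mathbf P(C\mid\mathcal F_{n+1})=\mathbf P(C\mid\mathcal F_n)\quad\text{for every }n.$$
By Lévy's zero–one law, $\mathbf 1_C=\lim_n\mathbf P(C\mid\mathcal F_n)=\mathbf P(C\mid V)$ a.s. This is (K). ∎
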